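# Unbounded sets of time-periodic Navier–Stokes flows with inhomogeneous Dirichlet boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time-periodic Navier–Stokes equations are considered in a bounded three-dimensional domain with a large flux through the components of its boundary. The a priori bound of Leray and Hopf is shown to be false in this setting. For one smooth domain, one smooth steady boundary datum and one arbitrarily small force, there are infinitely many periodic solutions, and their energies tend to infinity.

## 1 Introduction

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain and $\mathbb T=\mathbb R/\mathcal T\mathbb Z$. This article concerns the time-periodic problem
$$\begin{cases}\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\quad \operatorname{div}u=0&\text{in }\mathbb T\times\Omega,\\ u=a&\text{on }\mathbb T\times\partial\Omega.\end{cases}\tag{1.1}$$
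The total flux of $a$ must vanish, but the fluxes through the individual components of $\partial\Omega$ may be large.

For the linearized problem in a half-space, Celik and Kyed [2] proved maximal $L^q$ regularity by separating the steady-state part from the purely oscillatory part. Estimates of this type solve (1.1) for small data. For large data, the existence proofs rest on an a priori bound in the manner of Leray [14] and Hopf [9]: all solutions with given data lie in a bounded subset of the energy space.

The bound holds when the component fluxes are zero or small [19, 16, 10]. For arbitrary fluxes, Hopf's extension of the boundary values is not available [18]. Korobkov, Pileckas and Russo [11] nevertheless obtained the bound for steady plane flows and for steady axisymmetric flows. The periodic problem with sources and sinks appears on Yudovich's list of open problems [20]. We prove that for periodic flows the bound itself fails.

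**Theorem 1.1 (Main Theorem).** *There are a bounded smooth domain $\Omega\subset\mathbb R^3$, lying between two nested tori, and a time-independent $a\in C^\infty(\partial\Omega)^3$ of total flux zero, with the following property. Let $\mathcal T>0$ and $\alpha\in(\frac12,\frac23)$. There are forces*
$$f=f_1+\partial_tf_2,\qquad f_1\in C^\alpha(\mathbb T;H^{-1}(\Omega)),\quad f_2\in C^\alpha(\mathbb T;L^2(\Omega)),\tag{1.2}$$
*of arbitrarily small norm, for each of which (1.1) has solutions $u_j\in C(\mathbb T;H^1(\Omega))$, $j\in\mathbb N$, with*
$$\min_{t\in\mathbb T}\|u_j(t)\|_{L^2(\Omega)}\to\infty .$$
*Such forces are residual in an infinite-dimensional closed subspace of the class (1.2).*

The solutions are close to large multiples of an axisymmetric steady Euler flow $w$ that vanishes on both walls. The flux feeds energy into $w$. Short waves, which grow on $w$ from negligible seeds and are then destroyed by viscosity, supply a Reynolds stress that keeps $w$ in balance. In a straight annular pipe, conservation of angular momentum would rule out this balance. We show that on a curved ring the waves exert a net torque of the required sign. We then show that the construction can absorb any force of the kind it produces as an error. Baire's theorem therefore yields fixed data.

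Pulses that grow and decay in this way, with stresses in a cone, come from the construction of forced blow-up in [17]; see [12]. Amplifying small forces by instabilities goes back to Córdoba and Martínez-Zoroa [3]. The short-wave equations are those of [6, 15], and the instabilities are the centrifugal one [1, 13] and the curvature instability [8]. Thin toroidal Euler flows with a free boundary were constructed in [4]. No theorem from these papers is used.

*Remark 1.2.* The class (1.2) is not the cause of the failure. The Stokes solution for such a force is the sum of a smooth field and a field that is small in $C(\mathbb T;H^1_0)$, so Hopf's argument bounds all solutions when the component fluxes vanish. The theorem also contrasts with the generic finiteness of steady solutions [5]. We do not know whether $f$ can be taken smooth. The theorem does not decide whether (1.1) is solvable for all data.

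## 2 Preliminaries

### 2.1 Function spaces

Let $\mathcal V$ be the solenoidal subspace of $H^1_0(\Omega)^3$ and $\mathsf A$ the Stokes operator. Forces are regarded as functionals on $\mathcal V$, so gradients are discarded. Put
$$\mathcal N(u)=\partial_tu+u\cdot\nabla u-\Delta u,\qquad \mathcal X=C^\alpha(\mathbb T;\mathcal V')+\partial_tC^\alpha(\mathbb T;L^2).$$
The periodic Stokes solution is
$$\mathcal Sf=\mathsf A^{-1}f_1(t)+\int_0^\infty e^{-s\mathsf A}\big(f_1(t-s)-f_1(t)\big)\,ds+\int_0^\infty \mathsf Ae^{-s\mathsf A}\big(f_2(t)-f_2(t-s)\big)\,ds .$$
Since $\alpha>\frac12$, the map $\mathcal S:\mathcal X\to C(\mathbb T;\mathcal V)$ is bounded. It is compact on $C(\mathbb T;L^{3/2})$, because $L^{3/2}\subset D(\mathsf A^{1/4})'$.

Call a solenoidal $u\in C(\mathbb T;H^1)$ *nondegenerate* if $v\mapsto v+\mathcal S(u\cdot\nabla v+v\cdot\nabla u)$ is invertible on $C(\mathbb T;\mathcal V)$. A nondegenerate solution persists under small changes of $f$ in $\mathcal X$.

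**Lemma 2.1.** *Let $\Omega$ be axisymmetric. For every smooth, steady, axisymmetric, solenoidal field $A$ there is a nondegenerate field of the same kind with the same trace.*

*Proof.* Hopf's cut-off [7], applied to the potential $\frac12e_3\times x$, gives an axisymmetric solenoidal $E_\lambda$ with trace $e_3$ and $\|v\otimes E_\lambda\|_2\le\lambda^{-2}\|\nabla v\|_2$ on $\mathcal V$. Suppose $A+\lambda(e_3-E_\lambda)$ is degenerate for a sequence $\lambda\to\infty$. A Fourier mode in time gives $v_\lambda$ with $\|\nabla v_\lambda\|_2=1$ and
$$i\omega_\lambda v_\lambda+\lambda\partial_3v_\lambda-\Delta v_\lambda+A\cdot\nabla v_\lambda+v_\lambda\cdot\nabla A\to0\quad\text{in }\mathcal V'.$$
Testing with $v_\lambda$ shows that a weak limit $v$ is nonzero. Dividing by $\lambda+|\omega_\lambda|$, we find that $ic_1v+c_2\partial_3v$ is a gradient for some $(c_1,c_2)\neq0$. Its extension by zero is solenoidal, so it vanishes. Hence $v=0$, a contradiction. ∎

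### 2.2 Euler flows in a toroidal shell

In a meridional half-plane use polar coordinates $(r,\theta)$ centred at distance $1/\varepsilon$ from the $x_3$-axis. Put $R=1+\varepsilon r\cos\theta$, and let $\varphi$ be the azimuth. The domain $\Omega$ is swept out by the tori
$$r=e^\tau(1+\eta(\tau,\theta)),\qquad \tau_1<\tau<0 .$$
Let $\mathbf t,\mathbf n,\kappa$ be the tangent, outer normal and curvature of their meridians. We consider
$$w=v\,\mathbf t+W(\tau)R^{-1}e_\varphi,\qquad v=V(\tau)\sqrt{1+2y(\tau,\theta)},\qquad p=H(\tau)-\tfrac12|w|^2 .$$
The tangential components of $w\cdot\nabla w+\nabla p$ vanish identically. With a stream function $\psi(\tau)$, the remaining Euler equations are
$$\frac{Rv}{|\nabla\tau|}=\psi_\tau,\qquad \frac{v(\partial_{\mathbf n}v+\kappa v)}{|\nabla\tau|}+\frac{WW_\tau}{R^2}=H_\tau.\tag{2.1}$$

Write $\varepsilon_\tau=\varepsilon e^\tau$ and $d=\min\{\tau-\tau_1,-\tau\}$. In terms of Fourier coefficients in $\theta$, let
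$$\|f\|_{(j)}=\sum_ne^{|n|}(1+|n|)^j\sup_\tau e^{-\tau}|f_n(\tau)| .$$

**Lemma 2.2.** *Let $F\ge1$ and $\tau_1\le-2$, and let $V,W_1\in C^1$ satisfy*
$$g:=e^{\tau/2}V\approx\min\{1,F(\tau-\tau_1),-\tau\},\qquad |V_\tau|\lesssim V(1+1/d),\qquad |W_1|+|\partial_\tau W_1|\lesssim V .$$
*Let $W=W_1+\sqrt\beta\,W_0$, where $W_0$ is a fixed test function with support disjoint from that of $W_1$. Suppose that $\int e^{2\tau}(V^2-2W^2)\,d\tau=0$ for some $\beta=\beta_0\approx1$.*

*If $\varepsilon$ is small, independently of $F$ and $\tau_1$, then (2.1) has a locally unique solution with $\beta=\beta_0+O(\varepsilon)$, with $\eta,y$ even and of mean zero in $\theta$, with $y=0$ on the walls, and with*
$$\|\eta\|_{(2)}+\|\eta_\tau\|_{(1)}+\|y\|_{(1)}+\|y_\tau\|_{(0)}\lesssim\varepsilon .$$
*Up to $O(\varepsilon^2)$ in these norms,*
$$y=-\frac{\varepsilon\cos\theta}{e^\tau V^2}\int_\tau^0e^{2\tau}\big(V^2+(W^2)_\tau\big)d\tau,\qquad \eta_\tau+\eta=-y-\varepsilon_\tau\cos\theta,\quad \eta(\tau_1)=0.\tag{2.2}$$
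*The solution depends continuously on $(V,W_1)$. If these are $C^j$, so are $\eta,\eta_\tau,y$.*

*Proof.* Take the logarithm of the first equation in (2.1), subtract it from the second divided by $V^2$, and discard means in $\theta$. This gives
$$\begin{aligned}\eta_\tau+\eta+y&=-\varepsilon_\tau\cos\theta+\dots,\\ g^{-2}(g^2y)_\tau-\eta_{\theta\theta}-\eta&=\varepsilon_\tau\cos\theta\,\big(1+(W^2)_\tau/V^2\big)+\dots\end{aligned}\tag{2.3}$$
The omitted terms are power series of order at least two in the unknowns, $\varepsilon_\tau$ and $\varepsilon\beta$. They contain neither $y_\tau$ nor $V_\tau$, and $\eta_{\theta\theta},y_\theta$ occur only in the second line. The norms are algebra norms. By the contraction principle, it suffices to solve the linear system with uniform bounds, for right sides in $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(0)}$.

For $|n|\ge2$ put $N=\sqrt{n^2-1}$, $\eta_n=e^\tau x/N$ and $y_n=e^\tau z$. If the right sides are bounded by $e^\tau$ and $Ne^\tau$, then
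$$x'+2x+Nz=O(N),\qquad g^{-2}(g^2z)'+z+Nx=O(N).$$
For real data it follows that
$$(g^2xz)'=-g^2(Nx^2+Nz^2+3xz)+O\big(Ng^2(|x|+|z|)\big).$$
The quadratic form is positive, since $N\ge\sqrt3>\frac32$. This gives uniqueness of bounded solutions. Existence follows, since the solutions bounded at either wall form a one-parameter family.

Partition $[\tau_1,0]$ into intervals $I$ of length about $c/N$, with $c$ small. Multiply the identity by $e^{-cN\operatorname{dist}(\tau,I)}$ and integrate. As $g$ is comparable to a concave function, $I$ contains a point with $|x|+|z|\lesssim1$. Integrating the equations over $I$, and starting $z$ at the wall if $I$ touches one, gives the same bound on all of $I$.

For $|n|=1$ the second equation is integrated directly. Its one solvability condition determines $\varepsilon\beta$. We integrate from the left for $\tau\le-1$ and from the right otherwise, and impose $\eta_{\pm1}(\tau_1)=0$.

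Finally, near a wall $y=g^{-2}\int g^2(\cdots)$. This gives $y=O(\varepsilon_\tau d)$, the bound for $y_\tau$ and, by induction, the regularity. ∎

For the rest of this subsection let $V,W$ be smooth, with $W=0$ near the walls. Let $2\pi\rho(\tau)$ be the integral of $R$ over the region enclosed by a meridian. A prime denotes $d/d\rho$, and $\langle\cdot\rangle$ the mean over a torus.

There are angles $\vartheta_1$ mod $2\pi$ and $\vartheta_2$ mod $2\pi/\varepsilon$, equal to $0$ and $\varphi/\varepsilon$ on $\theta=0$, such that
$$dx=d\rho\,d\vartheta_1d\vartheta_2,\qquad w=\omega_1(\rho)X_1+\omega_2(\rho)X_2,\qquad X_i=\partial_{\vartheta_i} .$$
Here $X_2=Re_\varphi$ and $\psi'=\omega_1$. Put $\Gamma_i=\langle w\cdot X_i\rangle$, so that $\Gamma_2=W$ and $H'=\omega\cdot\Gamma'$. Where $W\equiv0$, the vorticity is $R\zeta$ with $\zeta=H_\psi=\Gamma_1'$. On each wall, $|X_1|=|\nabla\rho|/R$ is constant.

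Let $\mathcal EA=w\cdot\nabla A+A\cdot\nabla w$. For an axisymmetric symmetric tensor $\Sigma$, define its *flux* and *torque* by
$$Q_i[\Sigma]=\langle\Sigma(\nabla\rho,X_i)\rangle,\qquad\Theta[\Sigma]=-\langle\Sigma:\nabla X_1\rangle .$$
For axisymmetric $A$ and $q$ we have
$$X_2\cdot\mathcal EA=w\cdot\nabla(A\cdot X_2)+A\cdot\nabla W,\qquad w\cdot(\mathcal EA+\nabla q)=w\cdot\nabla(A\cdot w+q)+A\cdot\nabla H.\tag{2.4}$$
Averaging gives
$$\langle X_i\cdot(\mathcal EA+\nabla q)\rangle=\langle A\cdot\nabla\rho\rangle\Gamma_i',\qquad\langle X_i\cdot\operatorname{div}\Sigma\rangle=Q_i'+\delta_{i1}\Theta.\tag{2.5}$$
We call $\langle X_i\cdot G\rangle$, $i=1,2$, the *averages* of a force $G$.

Differentiate $w$, at fixed $x$, along a curve of $(V,W,\eta,y)$ that satisfies (2.1) to first order. The result is a smooth solenoidal field $B$, tangent to the walls, with $\mathcal EB+\nabla q=0$ and $q$ constant on each wall. We call $B$ a *variation*. A first-order error in the second equation of (2.1) produces instead a force parallel to $\nabla\tau$.

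Near a wall let $\varrho=|\rho-\rho_{\rm wall}|$, and write meridional fields as $\chi_\rho X_1-\chi_{\vartheta_1}\partial_\rho$. A field is of *logarithmic type* if it is smooth in $\Omega$ and $\chi=\chi^a+\chi^b\varrho\log\varrho$ with $\chi^a,\chi^b$ smooth. Then
$$\chi=\chi_0+\chi_1\varrho+\chi_2\varrho\log\varrho+O(\varrho^2\log\varrho).$$
Its *mean slip* is $\langle|\nabla\rho|^2\chi_1\rangle$. For a function $\chi_0$ on the two walls, let $\Pi(\chi_0)$ be the value of $\zeta\oint\chi_0\,d(R^2)$ on the outer wall minus its value on the inner wall.

**Lemma 2.3.** *Let $G$ be smooth and axisymmetric, with zero averages and with $G\cdot e_\varphi=0$ near the walls. Consider $\mathcal EA+\nabla q=G$, $\operatorname{div}A=0$, with $A$ axisymmetric and $A\cdot e_\varphi=0$ near the walls.*

1. *If $G$ is flat at the walls and $\int G\cdot e_3=0$, there is a smooth solution tangent to the walls. It depends linearly on $G$ and continuously in $C^\infty$. The number of $\rho$-derivatives of $G$ needed to bound $\partial_\rho^j\partial_{\vartheta_1}^lA$ does not depend on $l$.*
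2. *There is a number $c(G)$, with $c(0)=0$, such that every smooth $\chi_0$ with $\Pi(\chi_0)=c(G)$ is, up to constants, the wall value of a solution of logarithmic type with $\langle|\nabla\rho|^2\chi_2\rangle=0$. Up to a constant and a term depending only on $G$, $\chi_2$ is a nonzero multiple of $\zeta'\chi_0$.*

*Proof.* (1) By (2.4), an azimuthal field and a pressure remove the tangential components of $G$. What remains is a flat force parallel to $\nabla\tau$, with zero vertical resultant.

Solve the linearization of (2.3) with this force. The mode $\sin\theta$ now has a solvability condition too, which we meet by adding an unknown multiple of $b(\tau)\sin\theta\,\nabla\tau$, with $b\geq0$ a test function. The Neumann series converges with each of the weights $(j+|n|)^j$ in place of $e^{|n|}$, since $(j+|n+m|)^j\le e^{|m|}(j+|n|)^j$. Regularity in $\tau$ follows as before. Since $q$ is constant on the walls, $\int(\mathcal EA+\nabla q)\cdot e_3=0$. The added multiple is therefore zero.

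(2) Near a wall write $G=\nabla K+j\nabla\rho$ with $K,j$ smooth, and set $q+w\cdot A=K+\zeta\chi$. The equation becomes
$$\omega_1\operatorname{div}(R^{-2}\nabla\chi)-\zeta'\chi=-j .$$
As $\omega_1$ has a simple zero, this is Fuchsian with exponents $0$ and $1$. It has a formal solution of logarithmic type for every $\chi_0$, with $|\omega_1'||X_1|^2\chi_2=\zeta'\chi_0-j$. Adding a function of $\rho$ to $K$ normalizes the mean of $\chi_2$.

Sum the series by Borel's lemma and cut it off. The remaining force is flat and has zero averages. The wall pressure is $K+\zeta\chi_0$, so the vertical resultant is affine in $\chi_0$, with linear part a nonzero multiple of $\Pi$. Now apply (1). ∎

### 2.3 Modes

Assume $\omega_1'\ne0$. For real $\lambda$ put
$$S=\omega_1'X_1+\omega_2'X_2,\qquad e=\partial_\rho+\lambda X_2,\qquad\xi=\nabla\vartheta_2-\frac{\omega_2'}{\omega_1'}\nabla\vartheta_1-\lambda\nabla\rho .$$
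Then $S$ and $e$ span $\xi^\perp$. With a dot for $w\cdot\nabla$, the short-wave equation is
$$\dot b+b\cdot\nabla w\parallel\xi,\qquad b\cdot\xi=0.\tag{2.6}$$

We have $\dot S=S\cdot\nabla w$ and $\dot e=e\cdot\nabla w-S$. Hence $J=\operatorname{curl}w\cdot(S\times e)=-\omega'\cdot\Gamma'$ is constant on each torus. Assume $J\neq0$ and write $b\cdot S=J\phi$. Pairing (2.6) with $S$ gives $b\cdot\nabla\rho=\dot\phi$. Pairing it with $e$ gives Hill's equation
$$(M\dot\phi)\dot{}=\mathfrak q\phi,\qquad M=|e|^2-\frac{(S\cdot e)^2}{|S|^2},\qquad \mathfrak q=-J\Big(1+\frac J{|S|^2}+\Big(\frac{S\cdot e}{|S|^2}\Big)^{\textstyle\cdot}\Big).\tag{2.7}$$
Moreover $|b|^2=J^2\phi^2/|S|^2+M\dot\phi^2$. Where $W\equiv0$,
$$M=|\nabla\rho|^{-2}+\lambda^2R^2,\quad \mathfrak q=-\frac{2\kappa H'}{|\nabla\rho|},\quad\frac{J^2}{|S|^2}=\frac{H'^2}{v^2},\quad|\xi|^2=\frac{Mv^2}{\omega_1^2},\quad|\nabla\rho|=\frac{Rv}{\omega_1}.\tag{2.8}$$

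Suppose that, for a smooth choice $\lambda(\rho)$, equation (2.7) has a Floquet exponent with real part $\sigma>0$, and that $\partial_\lambda(\sigma/\langle|\xi|^2\rangle)\neq0$. Multiply the growing solution $(b,\phi,\dot\phi)$ by $\exp(-\int D)$, where $D=\sigma|\xi|^2/\langle|\xi|^2\rangle$ and the integral is taken along the flow. The result is periodic or antiperiodic in $\vartheta_1$. We call it a *mode* and normalize $\langle\phi^2\rangle=1$.

Averaging the equations for $\phi^2$ and $|b|^2$ shows that $b\otimes b$ has
$$\omega'\cdot Q=J\langle D\phi^2\rangle,\qquad\omega_1\Theta=\langle D(|b|^2+J\phi^2)\rangle.\tag{2.9}$$
If $\phi$ has no zeros, the Riccati equation for $\dot\phi/\phi$ shows that $\mathfrak e=|b|^2/\phi^2$ has mean $-J$. In that case
$$\omega_1\Theta=\langle D\phi^2\,\mathfrak e\rangle-\langle D\phi^2\rangle\langle\mathfrak e\rangle.\tag{2.10}$$

*Local units* on a torus are the length $e^\tau$ and the speed $V(\tau)$. In these units, for $\varepsilon=0$, the components of $S$ are $(S_1,S_2)=(V_\tau/V-1,\,W_\tau/V)$. Define the open set
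$$\mathcal C=\{(S,Q):\ S_1<0,\ \ |S|^2>-2S_1,\ \ Q\cdot S<0,\ \ (Q\times S)^2<-2S_1|Q|^2\}.$$

**Lemma 2.4.** *Let $w$ be as in Lemma 2.2, with $\varepsilon$ small. In local units the following hold.*

1. *Suppose that $S$ lies in a compact subset of $\{S_1<0,\ |S|^2>-2S_1\}$, or that $W\equiv0$ and $\zeta<0$. Then all large $|\lambda|$ give modes, and $|\lambda|(Q,\Theta)$ extends smoothly to $\lambda=\pm\infty$. In the first case, the limit fluxes are within $O(\varepsilon)$ of the two edges of the cone defined by $\mathcal C$, and $|\Theta|\lesssim\varepsilon_\tau^2|Q|$. In the second case they are $(Q_1,\pm Q_2)$ with $Q_1,Q_2>0$, and $|\Theta|\lesssim\varepsilon_\tau^2|\omega_1'/\omega_1|Q_1$.*
2. *Suppose that $W\equiv0$, $V=e^{-3\tau}$ and $y=-(\frac14+\mathfrak r)\varepsilon_\tau\cos\theta+o(\varepsilon_\tau)$. Then $\Theta/Q_1=-\varepsilon_\tau^2(c+O(\mathfrak r)+o(1))$, where $c=\frac94$ for $\lambda=\pm\infty$ and $c=\frac{86}{17}$ for $\lambda=0$. Small fixed $\lambda>0$ give modes.*
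3. *Suppose that $W=o(1)$, $y=o(\varepsilon_\tau)$, $5\le S_1\le19$ and $|S_2|$ is small. Then there are modes $b_1,b_2,b_3$ with linearly independent $(Q,\Theta)$. They satisfy $-\omega'\cdot Q\approx\varepsilon_\tau$, $|\Theta|\lesssim\varepsilon_\tau$ and $|Q\times S|\approx1$, and $Q\times S$ has opposite signs for $b_1$ and $b_2$.*
4. *For the modes in (3), and for $\lambda=\Lambda,-\Lambda,2\Lambda$ with $\Lambda$ large in (1), the tensors $b_i\otimes c+c\otimes b_i$ with $c\perp\xi_i$ span all symmetric tensors at almost every point.*

*Proof.* (1) Put $z=\lambda^{-1}\big(M\dot\phi+J\phi\,S\cdot e/|S|^2\big)$. In the variables $(\phi,z)$, equation (2.7) is a trace-free system whose matrix is $\lambda^{-1}$ times a smooth function of $1/\lambda$. So $\lambda$ times the logarithm of the monodromy is smooth in $1/\lambda$.

For $\varepsilon=0$ the coefficients are constant, and
$$J=-(|S|^2+2S_1),\quad M\sigma^2=\mathfrak q=\frac{2S_1J}{|S|^2}>0,\quad Q\cdot S=J\sigma,\quad|Q\times S|=|S|\sigma^2\sqrt{M-1}.$$
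Letting $M\to\infty$ gives the edges of the cone. For $\varepsilon>0$, both factors in (2.10) have relative oscillation $O(\varepsilon_\tau)$. If $W\equiv0$ and $\zeta<0$, then $\mathfrak q>0$. In the limit $\phi$ is constant and $\mathfrak e=H'^2/v^2+\langle\mathfrak q\rangle R^{-2}/\langle R^{-2}\rangle$, so (2.10) applies again. In both cases $\sigma/\langle|\xi|^2\rangle$ is $|\lambda|^{-3}$ times a smooth positive function of $1/\lambda$, so its derivative is nonzero.

(2) We compute for $\mathfrak r=0$. Represent first-order oscillations as real parts of multiples of $\varepsilon_\tau e^{i\theta}$. To leading order $\omega_1=1$, $\mathfrak q=H'^2/v^2=4$ and $Q_1=2\sigma$. By (2.2), $\kappa$ is constant to first order.

Let $\mu$ and $z$ be the relative oscillations of $M$ and $\dot\phi/\phi$. By (2.8), those of $\mathfrak q$ and $D$ are $-\frac34$ and $\mu-\frac12$. The Riccati equation gives
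$$i(\mu+z)+\sigma(\mu+2z+\tfrac34)=0 .$$
Then (2.10) gives
$$\frac\Theta{Q_1}=\frac{\varepsilon_\tau^2}4\operatorname{Re}\Big[\big(\mu-\tfrac12-2i\sigma(z-\mu+\tfrac12)\big)\overline{(4\mu+8z+2)}\Big].$$
For $\lambda=\pm\infty$ we have $\sigma=0$, $\mu=2$, $z=-2$, and the real part is $-9$. For $\lambda=0$ we have $\sigma=2$, $\mu=-\frac32$, $z=(15+9i)/34$, and it is $-344/17$. To leading order $\sigma/\langle|\xi|^2\rangle=2(1+\lambda^2)^{-3/2}$, which proves the last claim.

(3) The oscillations of the coefficients in (2.7) are Lipschitz in $(W,W_\tau)$ with constant $O(\varepsilon_\tau)$. Also, $W$ enters (2.1) only through $WW_\tau=o(1)$. We may therefore compute the oscillations from (2.8), with error $(O(|S_2|)+o(1))\varepsilon_\tau$.

Here $\mathfrak q$ is close to $-2\zeta$, where $\zeta=S_1+2$, and $\langle\mathfrak q\rangle$ is independent of $\lambda$. Choose $\lambda$ so that
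$$\sqrt{-\langle\mathfrak q\rangle/\langle M\rangle}=\tfrac12\omega_1(1+j\varepsilon_\tau).$$
For $b_1,b_2$ take $j=\frac18$ and the positive and negative root. For $b_3$ take $j=-\frac18$ and the positive root.

The relative oscillation of $\mathfrak q$ is $-1$, and that of $M$ and $D$ is $\mu=2-1/(2\zeta)$. With $\phi=\sqrt{\mathcal I}\cos(\vartheta_1/2+\varsigma)$, the averaged Hamiltonian is a multiple of
$$\varepsilon_\tau\mathcal I\big(j+\tfrac14(\mu-1)\cos2\varsigma\big).$$
Thus $\sigma\sim\frac12\varepsilon_\tau\sqrt{(\mu-1)^2/16-j^2}$, and the growing solution has $\cos2\varsigma\sim-4j/(\mu-1)$. Also $|\partial_\lambda\log\sigma|\approx1/\varepsilon_\tau$. So these are modes. The size estimates follow from (2.9) and from $|Q\times S|\sim|S|\sqrt{M-1}\,\langle\dot\phi^2\rangle$.

Since $\langle M\dot\phi^2+\mathfrak q\phi^2\rangle=2\langle DM\phi\dot\phi\rangle=O(\varepsilon_\tau^2)$, we find, up to the same error,
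$$\frac{\langle D|b|^2\rangle}{\langle D\phi^2\rangle}=\Big\langle\frac{J^2}{|S|^2}-\mathfrak q\Big\rangle-\varepsilon_\tau|\mathfrak q|(\mu+\tfrac12)\cos2\varsigma .$$
The last term agrees for $b_1,b_2$ and has the opposite sign for $b_3$. By (2.9), this gives the independence.

(4) The fields are analytic in $\theta$. Hence $b_1,b_2,b_3$ are independent almost everywhere if they are independent at one point of each torus.

In (3), $b_1$ and $b_3$ span $\xi_1^\perp$ to leading order, and $b_2\notin\xi_1^\perp$ where $\dot\phi_2\neq0$. In (1), the tangential parts of $b_1,b_2$ are independent and their $\partial_\rho$-components are $O(1/\Lambda)$. Moreover $b_3-b_1=O(1/\Lambda)$ has a $\partial_\rho$-component of exact order $1/\Lambda$. So independence holds in both cases.

Let a symmetric $T$ annihilate all the tensors in question. Taking $c=S$ gives $TS=0$. Taking $c=e$ gives $e\cdot Te=0$ for three values of $\lambda$. Hence $T=0$. ∎

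On a compact interval $I$, call a function *tempered* if each of its derivatives is bounded by a negative power of the distance to $\partial I$. A *weight* is a smooth $\varpi$ that is positive inside $I$, flat at the ends and monotone near them, with $\varpi'/\varpi$ tempered.

A *wave stress* on $I$ is a tensor $\Sigma=\sum_{i=1}^4\alpha_i(\rho)\,b_i\otimes b_i$ with the following properties.

- The modes $b_1,b_2,b_3$ are defined on $I$ and span as in Lemma 2.4(4). The fluxes of $b_1,b_2$ are independent. For $i\le3$, $\alpha_i\approx\varpi$ and $\alpha_i/\varpi$ is tempered.
- $\alpha_4$ is the square of a test function. At some point where $\alpha_4>0$, the triples $T_i=(Q,\Theta)[b_i\otimes b_i]$, $i=1,2,4$, are independent.

**Lemma 2.5.** *For every triple $T$ with $T/\varpi$ tempered there are $\beta_1,\beta_2,\beta_4$ such that $T+\sum\beta_iT_i$ satisfies $Q_2=0$ and $Q_1'+\Theta=0$. Here $\beta_i/\varpi$ is tempered, $\beta_4$ is a multiple of a fixed test function supported in $\{\alpha_4>0\}$, and $\sup|\beta_i|/\varpi\lesssim\sup|T|/\varpi$.*

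*Proof.* Choose a smooth vector $c(\rho)$ such that $\Theta^\sharp=\Theta-c\cdot Q$ vanishes on $T_1$ and $T_2$. The total flux must solve
$$Q_1'+c_1Q_1=-\Theta^\sharp[T]-\beta_4\Theta^\sharp[T_4].$$
Choose $\beta_4$ so that a solution vanishes at both ends. Since $\varpi$ is monotone near the ends, this solution obeys the stated bounds. Then $\beta_1,\beta_2$ are found by linear algebra. ∎

In particular, after a small smooth change of the triples $T_i$, slightly changed positive amplitudes give the same $Q_2$ and the same $Q_1'+\Theta$.

## 3 Proof of Main Theorem

We look for solutions $\nu^{-1}w+A+\text{waves}$, where $\nu\to0$ and $\langle A\cdot\nabla\rho\rangle=-F$. At order $\nu^{-1}$, the steady-state part must satisfy $\mathcal EA+\nabla q+\operatorname{div}\Sigma=\Delta w$. By (2.5), this requires
$$F\Gamma_i'+\langle X_i\cdot\Delta w\rangle=Q_i[\Sigma]'+\delta_{i1}\Theta[\Sigma],\qquad i=1,2.\tag{3.1}$$
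We first solve (3.1), then construct the waves, and then correct the steady-state part.

**Proposition 3.1.** *For all large $F$ there are a smooth flow $w$ as in Lemma 2.2, with $\varepsilon\approx F^{-1/2}$, and disjoint compact intervals $I_1,I_2$ in the interior of the range of $\rho$, such that (3.1) holds with a tensor $\Sigma$ that is a wave stress on each $I_j$ and zero elsewhere.*

*Near the walls, $W=0$ and $\zeta\zeta'\ne0$. The inner wall has radius $r_1\approx F^{-2}$ and $\zeta=r_1^{-2}$. The outer wall has $\zeta=-1$.*

*Proof.* **Step 1: the bulk profile.** Choose a smooth $V_0$ on $(-\infty,0]$ as follows, where $\gamma_0=1-\partial_\tau V_0/V_0$.

- On $[-1,0)$ we have $\gamma_0>2$. Further $V_0(0)=0$, and $(e^\tau V_0)_\tau=-e^{2\tau}$ on some interval $[-2\tau_0,0]$.
- On $[-L-1,-1]$ we have $V_0=e^{-3\tau}$.
- On $[\tau_b+1,-L-1]$ we have $\gamma_0>2$, and $\gamma_0=2+1/T$ on a subinterval of length $T$.
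- On $[\tau_b,\tau_b+1]$ we have $\gamma_0=3$. On $[\tau_b-1,\tau_b]$ we have $\frac32\le\gamma_0\le3$, and for $\tau\le\tau_b-1$ we have $\gamma_0=\frac32$.

Let $W_0=w_0V_0$, where $w_0$ is a plateau function on the subinterval of length $T$, with $|w_0|,|\partial_\tau w_0|\le1$. Fix $T$ so large that $\int e^{2\tau}(V_0^2-2\beta_0W_0^2)=0$ gives $\beta_0\in(\frac12,\frac34)$ for all $L$. Up to translation and scaling, the profile to the left of $-L-1$ does not depend on $L$.

The number $L$ is fixed in Step 5. Below, $o(1)$ refers to $F\to\infty$. Put
$$\varepsilon^2=\frac2{3FL},\qquad r_1=e^{\tau_1},\quad V_1=V_0(\tau_1),\quad Fr_1V_1=1,\qquad x=F(\tau-\tau_1)-\log F .$$

**Step 2: the equations.** Let $E=H_\psi$. Take the $\theta$-mean of (2.1), and use $w\cdot\Delta w=\Delta H-|\operatorname{curl}w|^2$ in (3.1). We see that (3.1) follows from
$$\begin{aligned}V_\tau+c_1V&=c_2e^\tau E-c_3WW_\tau/V,\\ c_4E_\tau+FE&=Q_1'+(\omega_2/\omega_1)Q_2'+\Theta+\mathcal O,\\ c_4W_\tau+FW&=Q_2.\end{aligned}\tag{3.2}$$
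The coefficients $c_i=1+O(\varepsilon_\tau)$ are means of expressions in $\eta,\eta_\tau,y$ and their $\theta$-derivatives. For example, $c_4=\langle\nabla\rho\cdot\nabla\tau\rangle$. The term $\mathcal O=(\langle|\operatorname{curl}w|^2\rangle-E\langle\Delta\psi\rangle)/\omega_1$ contains only first derivatives of $V$ and $W$, and it vanishes where $W\equiv0$.

Start with $V=W=0$ and $E=r_1^{-2}$ at $\tau_1$. Measure $(Q_1,Q_2)$ in the units $(r_1V_1,V_1)$. On bounded intervals of $x$, the limit of (3.2) is
$$Z_x+Z=Q_x,\qquad Z=S+(2,0),\tag{3.3}$$
with $Z=(e^{-x},0)$ as long as $Q=0$.

**Step 3: a solution of (3.3).** On $-3\le x\le-2$, which will be $I_1$, take $Q=-c_*\varpi(x)(1,1)$ with a weight $\varpi$ and a small $c_*>0$. Afterwards take $Q=0$. Then $Z=e^{-x}(1+c,c)$ with a small $c>0$. Hence at some $x_1$ the point $S$ lies close to $0$ in the upper half of the connected set
$$\mathcal R=\{S:\ S_2^2<-2S_1<|S|^2\}=\{S:\ (S,(1,0))\in\mathcal C\}.$$
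For such $S$, the cone contains the whole quadrant $Q_1\ge0\ge Q_2$, $Q\ne0$.

Continue for a very short time with $Q=e^{-1/(x-x_1)}(1,-1)$. From then on prescribe $S$, and define $Q$ by (3.3).

First move $S$ rapidly towards $0$ along an arc $S_2^2=-2S_1-c'S_1^2$ in $\mathcal R$. Then let it rest for a long time $X$, and return rapidly. During the rapid moves, $Q$ changes essentially by the increment of $S$. During the rest, $Q_x=Z$. If the resting point is close enough to $0$, then $Q$ stays in the quadrant and ends with $Q_1\ge X$.

Next lead $S$ along a fixed path in $\mathcal R$ into a periodic motion with mean $(-\frac32,0)$ on the set
$$\{-3\le S_1\le-1,\ |S_2|=\tfrac65\}\cup\{S_1=-3,\ |S_2|\le\tfrac65\}\subset\mathcal R.\tag{3.4}$$
Then $Q_2$ stays bounded and $Q_1$ grows linearly on average. Take $X$ large and smooth the corners. We obtain a smooth solution $(S^0,Q^0)$ of (3.3) such that $(S^0,Q^0/|Q^0|)$ stays in a compact subset of $\mathcal C$ for $x>x_1$.

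**Step 4: the profile.** Given an old profile $(V,W_1)$, Lemma 2.2 gives a flow. We use it to define a new profile.

(a) For $x\le x_1+2$, solve (3.2) with the initial values of Step 2 and with $Q=Q^0$. The quantities $c_i,\rho,\omega_i,\Theta,\mathcal O$ and the denominator $V$ are taken from the old flow.

On $I_1$, $\Theta$ is the torque of the following stress. Use the modes of Lemma 2.4(3), with $b_4=b_3$, $\alpha_3=c_*\varpi$ and $\alpha_4$ a fixed squared test function. Choose $\alpha_1,\alpha_2$ to give the flux $Q^0$. Since $Q^0\cdot S<0$, we get $\alpha_1,\alpha_2\approx c_*\varpi/\varepsilon_\tau$ and $\Theta=O(1)$. For $x\ge x_1$, $\Theta$ is the torque of the combination of the limits $\lambda=\pm\infty$ that has flux $Q^0$.

(b) For $x\ge x_1+2$ and $\tau\le\tau_b+1$, prescribe
$$V_\tau/V=-2+\tfrac23(3-\gamma_0(\tau))(3+S_1^0(x)),\qquad(W/V)_\tau=S^0_2(x).$$
On $[x_1+1,x_1+2]$, interpolate these two derivatives with those from (a). On $[\tau_b,\tau_b+1]$, interpolate $(V,W)$ to $(V_0,0)$. Further to the right take $V=V_0$ and $W_1=0$.

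(c) On $[-2\tau_0,0]$ solve
$$V_\tau+c_1V=c_2e^\tau E,\qquad c_4E_\tau+F\chi E=0,\qquad V(0)=0,\quad E(0)=-1 .$$
Here $0\le\chi\le1$, $\chi=1$ exactly on $[-F^{-2},0]$, and $\chi=0$ for $\tau\le-2F^{-2}$. Just to the left of $-F^{-2}$ we take $1-\chi=\exp(1/(\tau+F^{-2}))$. Interpolate with $V_0$ on $[-2\tau_0,-\tau_0]$.

Let $(V^*,W^*)$ be the result for circular geometry, with the terms $WW_\tau/V$, $(\omega_2/\omega_1)Q_2'$, $\Theta$ and $\mathcal O$ omitted. Let $\mathcal K$ be the closed convex set of $C^1$ profiles with $W_1=0$ for $x\le-3$ and for $\tau\ge\tau_b+1$, and with
$$\frac{|V-V^*|+F|W_1-W^*|+|\partial_\tau(W_1-W^*)|}{V^*}+\frac{|V_\tau-V^*_\tau|}{V^*+|V^*_\tau|}\le c_0 .$$
For small $c_0$ and large $F$, Lemmas 2.2 and 2.4 apply on $\mathcal K$.

The omitted terms have relative size $O(1/F)$, on a bounded range of $x$. In (a), $c_i-1=O(\varepsilon r_1)$. In (b), periodic averaging gives $V/V_0=1+o(1)$. So the new profile satisfies the last inequality with $o(1)$ in place of $c_0$.

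The map is continuous, and for fixed $F$ its image is bounded in $C^{1,1}$. Schauder's theorem gives a fixed point. It is smooth, because (3.2) and Lemma 2.2 gain one derivative at a time.

**Step 5: the stress on $I_2$.** Let $I_2$ extend from $x=x_1$ to $\tau=-F^{-2}$. Equation (3.1) already holds for $x\le x_1+1$ and for $\tau\geq-F^{-2}$. With $\mathsf D=\nabla w+\nabla w^{T}$, it holds in between if
$$Q_2=FW+c_4W_\tau,\qquad Q_1=F\Gamma_1+Q_1[\mathsf D]-Q_1[\mathsf D]\big|_{\tau_1}+\int_{\rho(\tau_1)}^\rho(\Theta[\mathsf D]-\Theta)\,d\rho.\tag{3.5}$$
Here $\Gamma_1=e^\tau V(1+O(\varepsilon_\tau))$. Up to $O(\varepsilon_\tau e^\tau(V+|V_\tau|))$, we have $Q_1[\mathsf D]=e^\tau(V_\tau-V)$ and $\rho_\tau\Theta[\mathsf D]=0$.

Let $b_4$ be the mode of Lemma 2.4(2) with a small $\lambda>0$. Give it the amplitude for which its first flux component is $pF\Gamma_1\chi_L^2$. Here $p\in[0,\frac12]$, and $\chi_L$ is a plateau function on $[-L-1,-1]$ with transitions of length one. Represent the rest of $Q$ by the two limits $\lambda=\pm\infty$. Then (3.5) is a linear Volterra equation. By Lemma 2.4(1), its kernel has integral $O(\varepsilon^2\log F)=o(1)$.

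We check that the amplitudes are positive.

- For bounded $x$, $(S,Q)$ converges to $(S^0,Q^0)$.
- For large $x$ and $\tau\le\tau_b+1$, measure $Q$ in the units $(e^\tau V,V)$. Then $Q_2=O(1)$ and $Q_1\ge c\min\{x,F\}-C$. Also $S$ is within $o(1)$ of the set (3.4).
- For $\tau_b+1\le\tau\le-\tau_0$, put $z=W/V$. Then $Q/F\to(1,z)$ and $S\to(-\gamma_0,z_\tau+(1-\gamma_0)z)$, with $|z|,|z_\tau|\le1$ and $\gamma_0>2$. For these limits, $Q\cdot S=-\gamma_0+zz_\tau+(1-\gamma_0)z^2<0$ and $(Q\times S)^2=(z+z_\tau)^2<2\gamma_0(1+z^2)$. Subtracting the flux of $b_4$ preserves the strict inequalities.

So the flux assigned to $\lambda=\pm\infty$ lies strictly inside the cone up to $\tau=-\tau_0$.

It remains to make $Q_1$ vanish at the right end of $I_2$. On $[-L-1,-1]$, formula (2.2) gives the hypothesis of Lemma 2.4(2) with $\mathfrak r=O(e^{4\tau})$, and there $\varepsilon_\tau^2Q_1\sim F\varepsilon^2$.

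Elsewhere on $I_2$, Lemma 2.4(1) gives $\int|\Theta|\,d\rho\le CF\varepsilon^2+o(1)$. The constant $C$ is independent of $L$, because the expressions (2.2) are $O(\varepsilon_\tau)$ uniformly in $L$. The contribution of $I_1$ is $o(1)$. Finally, $Q_1[\mathsf D]$ tends to $1$ at the inner wall and to $-1$ at the outer wall. Hence
$$Q_1\big|_{\tau=-F^{-2}}=-2+\tfrac23\Big(\tfrac94(1-p)+c(\lambda)\,p+O(1/L)\Big)+o(1),$$
where $c(\lambda)$ is close to $\frac{86}{17}$. For large $L$, this is negative at $p=0$ and positive at $p=\frac12$. Choose $p$ so that it vanishes.

On $[-\tau_0,-F^{-2})$ we have $Q_2=0$ and $Q_1'+\Theta=F(1-\chi)\zeta<0$, where $\Theta$ is a smooth multiple of $Q_1$. So $Q_1>0$ there, and near the end it is comparable to the weight $\int(1-\chi)$.

The triples of $\lambda=\pm\infty$ and of $b_4$ are independent by Lemma 2.4(2). By Lemma 2.5, we may therefore replace $\pm\infty$ by $\pm\Lambda$, and add the mode $\lambda=2\Lambda$ with a small multiple of the weight as its amplitude. This gives a wave stress on $I_2$. ∎

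**Lemma 3.2.** *Let $F$ be large, and let $j_1,j_2$ be smooth functions of $\rho$. There is a variation $B$, with prescribed mean slips and with $B\cdot e_\varphi=0$ on the walls, that has the following effect outside $I_1\cup I_2$. It changes the left side of (3.1) by $j_i$, and it changes $c_4W_\tau+FW$ by $\int_{\rho(\tau_1)}^\rho j_2$.*

*Proof.* Allow the variation of $\eta$ to have a mean $\eta_0(\tau)$, a combination of two fixed cut-off functions, one for each wall. Measure variations by
$$\mathfrak m=\sup\frac{|\delta V|+F|\delta W_1|+|\partial_\tau\delta W_1|}V+\sup|\eta_0| .$$
Apply the linear estimate of Lemma 2.2 with the unknown $\delta y+2y\,\delta V/V$. It shows that the oscillating parts of $\delta\eta$ and $\delta y$ are $O(\varepsilon_\tau\mathfrak m)$. Hence $\delta c_i=O(\varepsilon\mathfrak m+|\eta_0|)$.

With these regarded as known, solve the linearization of (3.2), keeping the stress terms fixed and adding the sources given by $j_1,j_2$. Do so on $x\le x_1+1$ and on $\tau\ge-1/F$, starting from zero at the walls, and cut off inside $I_2$. On a wall $B=-\delta r\,\partial_rw$, so the new $\eta_0$ can be chosen to give the mean slips.

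This defines an affine map. Its linear part gives a new $|\eta_0|\lesssim\varepsilon\mathfrak m$ and a new size $\lesssim(\varepsilon\mathfrak m+|\eta_0|)\log F$. Its square is therefore a contraction. The fixed point is smooth, as before. ∎

We now fix a large $F$, and with it $w$ and $\Omega$. Let $\Omega_a=\{\rho\in I_1\cup I_2\}$.

Call a smooth periodic solenoidal field *admissible* if it is the sum of a steady axisymmetric solenoidal field and a field supported in $\Omega_a$ that is orthogonal to rigid motions on each component of $\Omega_a$ at all times. Let $\mathcal Y$ be the closure in $\mathcal X$ of the forces
$$g+\operatorname{div}\mathsf G,\tag{3.6}$$
where $g$ is smooth, steady and axisymmetric, and $\mathsf G$ is a smooth periodic symmetric tensor supported in the interior of $\Omega_a$.

By Korn's inequality, $\mathcal Y$ contains every smooth periodic force on $\Omega_a$ that is orthogonal to rigid motions in the above sense. Hence $\mathcal N(u)\in\mathcal Y$ for every admissible $u$.

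**Proposition 3.3.** *Let $\delta\to0$ through reciprocals of odd integers. There are an integer $K$ and smooth axisymmetric symmetric tensors $\Sigma^\delta\to\Sigma$ in $C^\infty$, supported in $\Omega_a$ and satisfying (3.1), with the following property.*

*Put $\nu=\delta^{2K}$, and let $\mathsf G$ be as in (3.6). Let $A_\nu$ be smooth steady axisymmetric solenoidal fields, bounded in $L^2(\Omega)$ and in $C^\infty(\Omega_a)$. Then there are admissible $u_\nu$, with the same trace as $A_\nu$, such that $\nu u_\nu\to w$ in $C(\mathbb T;L^2)$ and*
$$\mathcal N(u_\nu)-\mathcal N(\nu^{-1}w+A_\nu)-\nu^{-1}\operatorname{div}\Sigma^\delta\to\operatorname{div}\mathsf G\quad\text{in }\mathcal X.$$

*Proof.* Put $k=\delta^{-K}$ and $h=k^{-1/2}$, so that $\nu=h^4$. In the time $t'=t/\nu$, the field $U=\nu u$ obeys the equations with viscosity $\nu$.

The amplitudes will be axisymmetric functions of $x$ and of $s=t'-\rho/h$, with period $P=\mathcal T\delta^{-12}$ in $s$. On them, $\nabla$ acts as $\nabla-h^{-1}\nabla\rho\,\partial_s$. For $K\ge6$ the number $\mathcal T/(\nu P)$ is an integer.

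**Step 1: pulses.** For each mode put
$$m=(\sigma/\langle|\xi|^2\rangle)^{1/2},\qquad\mathbf m=m\,(-\omega_2'/\omega_1',\,1).$$
Use the lattice $\delta^4(\mathbb Z\times\varepsilon\mathbb Z)$ for a periodic mode and $\delta^4((\mathbb Z+\frac12)\times\varepsilon\mathbb Z)$ for an antiperiodic one. To a lattice point $\mathbf j$ we attach a pulse, supported where
$$z=\delta^{-3}\big(\mathbf j-\mathbf m(\rho)\mp(\delta^2,0)\big)$$
satisfies $|z|\le1$. The sign is chosen below.

There are $O(\delta^{-8})$ pulses. Give them centres $s_{\mathbf j}$ at mutual distance at least $\delta^{-2}$ modulo $P$, and cut each of them off at $|\mathsf y|=\delta^{-1/2}$, where $\mathsf y=\delta(s-s_{\mathbf j})$. Their supports are then disjoint. They are repeated periodically in $t'$.

The phase is $\Phi=\mathbf j\cdot(\vartheta-\omega t')+\Phi_0(\rho)$. It is transported by $w$, and $\Phi_0$ can be chosen so that
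$$\nabla\Phi=\Xi:=\mathbf j\cdot\nabla\vartheta-\big(m\lambda+(s-s_{\mathbf j})\,\mathbf j\cdot\omega'\big)\nabla\rho=m\xi\mp\delta\mathsf y\,\omega_1'\nabla\rho+O(\delta^2(1+|\mathsf y|)).$$
For antiperiodic modes, the amplitude of $e^{ink\Phi}$ has parity $(-1)^n$ in $\vartheta_1$, so the product is single-valued.

Call a function on $\Omega_a$ *moderate* if for each $j$ there is $C_j$ such that, for all $l,l'$,
$$|\partial_\rho^j\partial_{\vartheta_1}^l(\delta^{-1}\partial_s)^{l'}f|\lesssim_{j,l,l'}\big(\delta\operatorname{dist}(\rho,\partial I_1\cup\partial I_2)\big)^{-C_j}.$$
Wave amplitudes will be $\varpi^{1/2}$ times moderate functions that decay rapidly in $\mathsf y$, with the same $C_j$ for every rate of decay. Phase-free oscillations will be $\varpi$ times moderate functions. These classes are preserved by the products and derivatives that occur below. We ignore errors that carry an extra factor $O(\delta^\infty)$, such as those from the cut-off in $\mathsf y$.

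**Step 2: two linear problems.** For $n\ne0$ consider
$$(\partial_s+w\cdot\nabla)b+b\cdot\nabla w+n^2|\Xi|^2b+in\pi\Xi=f,\qquad\Xi\cdot b=f_0.\tag{3.7}$$
Subtract a multiple of $\Xi$ from $b$ and project onto $\Xi^\perp$. This leaves a $2\times2$ system in which $\partial_s=\delta\partial_{\mathsf y}$. We solve it by a power series in $\delta$.

At $\delta=0$, its Floquet exponents have real parts $(\pm1-n^2)\sigma$. For $|n|\ge2$ it is therefore invertible. For $|n|=1$, zero is a simple eigenvalue, with the mode as eigenfunction. The solvability condition at the next order is an equation $(\partial_{\mathsf y}+c\mathsf y)\mathsf a=\mathsf f$ for the coefficient $\mathsf a$ of the mode, where
$$c=\mp\,\omega_1'm^{-1}\langle|\xi|^2\rangle\,\partial_\lambda\big(\sigma/\langle|\xi|^2\rangle\big).$$
Choose the sign so that $c>0$. Then $\mathsf a=e^{-c\mathsf y^2/2}\int_0^{\mathsf y}e^{c\mathsf y'^2/2}\,\mathsf f\,d\mathsf y'$ defines a right inverse on Schwartz functions.

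No $\rho$-derivatives occur in this recursion. Borel summation therefore solves (3.7) in the wave class. It also gives a real homogeneous solution $e^{-c\mathsf y^2/2}b_i+O(\delta)$, smooth in $(x,z)$.

The second problem is
$$\partial_sY+\mathcal EY-\nabla\rho\,\partial_s\pi=f,\qquad\partial_s(Y\cdot\nabla\rho)=f_0,\tag{3.8}$$
for phase-free data of mean zero in $s$. The second equation gives $Y\cdot\nabla\rho$. By (2.4), the components $Y\cdot w$ and $Y\cdot X_2$ are found by inverting $\partial_s+\omega_1\partial_{\vartheta_1}$.

On functions independent of $\vartheta_1$ this is integration in $s$, which costs a factor $P$. On functions of mean zero in $\vartheta_1$, sum the series $\sum_l(-\partial_s)^l(\omega_1\partial_{\vartheta_1})^{-l-1}$ by Borel's lemma. The normal component then gives $\pi$. So (3.8) is solvable in its class.

**Step 3: the leading stress.** Let $Z_0$ be the sum over all pulses of $\sqrt{\alpha_i}\,\chi(z)$ times the homogeneous solution times $\cos k\Phi$, where $\chi$ is a test function. The lattice has spacing comparable to $\delta$ in $z$. By Poisson summation, the sum of the stresses over $\mathbf j$ is a constant times an integral in $z$, up to $O(\delta^\infty)$.

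Multiply the pulses by moderate normalizing factors depending only on $\delta$ and $\rho$. The mean of $Z_0\otimes Z_0$ in the phase and in $s$ then becomes $\sum\alpha_i\Sigma_i^\delta$, with $\Sigma^\delta_i\to b_i\otimes b_i$ in $C^\infty$. Adjust the $\alpha_i$ by Lemma 2.5 so that this tensor satisfies (3.1). This is $\Sigma^\delta$.

**Step 4: the expansion.** Set
$$U=w+h^4A_\nu+\sum_{l\ge0}h^l(h^2Z_l+h^3Y_l)+h^4\sum_{l\ge1}h^lA_l .$$
On each pulse, $Z_l$ is a finite sum of nonzero harmonics. The $Y_l$ are phase-free with mean zero in $s$, and the $A_l$ are steady. Suppose all terms of index less than $l$ are known.

First, the nonzero harmonics of the equations give (3.7) for $Z_l$. The divergence condition determines $\Xi\cdot Z_l$ from earlier terms, and $\Xi\cdot Z_0=0$. So the self-interaction of the waves contributes only known terms. All other couplings carry a factor $h$.

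Second, the steady part at order $h^{4+l}$, for $l\ge1$, contains the divergence of a symmetric tensor of class $\varpi$. This tensor is the coefficient of $h^l$ in the mean of $Z\otimes Z+h^2Y\otimes Y$, where $Z=\sum h^lZ_l$ and $Y=\sum h^lY_l$. Add to $Z_l$ the pulses of $Z_0$, with $\sqrt{\alpha_i}$ replaced by $\beta_i/(2\sqrt{\alpha_i})$. This changes the tensor by $\sum\beta_i\Sigma_i^\delta$. By Lemma 2.5 we can make the averages of its divergence vanish. The vertical resultant of that divergence is zero, so Lemma 2.3(1) gives a moderate $A_l$ that cancels it.

Third, the remaining phase-free part gives (3.8) for $Y_l$.

Stop at a fixed large index $l_0$, and put $A''=\sum_{1\le l\le l_0} h^lA_l$. Apart from the terms displayed in the proposition and
$$A_\nu\cdot\nabla A''+A''\cdot\nabla A_\nu+\mathcal N(A''),\tag{3.9}$$
the residual and the divergence of $u=U/\nu$ are smooth, supported in $\Omega_a$, and $O(h^{l_0-8}\delta^{-C})+O(\delta^\infty)$. Each derivative in $(t,x)$ costs at most $h^{-6}\delta^{-C}$. The exponents $C$ do not depend on $K$, and we choose $K$ large.

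Remove the divergence with Bogovskii's operator on each component of $\Omega_a$ [7]. Remove the angular momenta of the oscillating part with fixed solenoidal test fields. These momenta are as small as the residual: for the waves by oscillation in $\vartheta_2$, and for $Y$ by the equation itself, since they have mean zero in time. For large $l_0$, all these errors tend to zero in $\mathcal X$. So does (3.9), because $A''=O(h\delta^{-C})$.

The field $A''$ is tangent to the walls. Put $\ell=\nu^{1/3}$. A smooth meridional slip of size $\epsilon$ is removed by a stream function of the form $\epsilon\varrho\,\chi(\varrho/\ell,\vartheta_1)$. This creates a force $O(\epsilon\ell^{-2})$ in a layer of width $\ell$, besides convective terms that are $O(\epsilon)$ in $\mathcal V'$. By Hardy's inequality,
$$\text{removing a slip of size }\epsilon\text{ costs }O(\epsilon\ell^{-1/2})\text{ in }\mathcal V'.\tag{3.10}$$
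For $A''$ the cost is $h^{1/3}\delta^{-C}\to0$. This proves the case $\mathsf G=0$.

**Step 5: the force $\operatorname{div}\mathsf G$.** By approximation, we may assume that $\mathsf G$ is supported in the open set of full measure where the modes span. Then $\mathsf G=\sum_{i\le3}(b_i\otimes c_i+c_i\otimes b_i)$ with smooth $c_i(t,x)\perp\xi_i$.

In $u$, the leading pulses have size $k$. Add to each of them a wave of size $k^{-1}$, with the same phase and the same scalar envelope. In this wave, replace $\sqrt{\alpha_i}\,b_i$ by the projection of $c_i/\sqrt{\alpha_i}$ onto $\Xi^\perp$, and cut it off where $|\mathbf j\cdot\omega|\le\delta^3$. Write it as a curl, and remove its negligible angular momenta.

At each fixed point, this cut-off is inactive for small $\delta$. Indeed, either $\mathbf m\cdot\omega\ne0$, or $|\mathbf j\cdot\omega|\approx\delta^2$. So the mean of the cross products tends to $\mathsf G$ in $C^1(\mathbb T;L^2)$, by dominated convergence.

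The other new terms are of two kinds. The phase-free ones are divergences of tensors of size $\delta^{-C}$ with mean zero in $s$. Integration in $s$ shows that their norm in $\mathcal X$ is $O(\nu^{1-\alpha}h^{-1}\delta^{-C})=O(h^{3-4\alpha}\delta^{-C})$.

The nonzero harmonics have size $k\delta^{-C}$ and time frequency between $k^3\delta^3$ and $Ck^3$. A time derivative of their amplitudes costs only $k^2\delta^{-C}$. After three integrations by parts in $t$, they have the form $f_1+\partial_tf_2$ with $f_1,f_2$ of size $k^{-2}\delta^{-C}$. Their norm in $\mathcal X$ is thus $O(k^{3\alpha-2}\delta^{-C})$.

Since $\alpha<\frac23$, both kinds tend to zero if $K$ is large. ∎

**Proposition 3.4.** *There is a smooth axisymmetric boundary datum $a$ of total flux zero with the following property. For every $g$ as in (3.6) and every $\epsilon>0$, there are a steady tensor $\mathsf G_1$ as in (3.6) and fields $A_\nu$ as in Proposition 3.3, with trace $a$, such that*
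$$\limsup_{\delta\to0}\big\|\mathcal N(\nu^{-1}w+A_\nu)+\nu^{-1}\operatorname{div}\Sigma^\delta+\operatorname{div}\mathsf G_1-g\big\|_{\mathcal V'}\le\epsilon .$$

*Proof.* **Step 1: the wall layer.** On a wall, use the angle $\vartheta$ with $d\vartheta$ proportional to $|\nabla\rho|^2d\vartheta_1$, and put $\mu=\langle|X_1|^2|\nabla\rho|^2\rangle/|\zeta|$. By (2.4), the leading tangential part of $\nu^{-1}\mathcal E-\Delta$ acts on stream functions as a multiple of
$$\nu^{-1}\partial_\vartheta(\varrho\chi_\varrho-\chi)-\mu\chi_{\varrho\varrho\varrho}.\tag{3.11}$$

Let $\chi_1,\chi_2$ have mean zero in $\vartheta$. With $z=\varrho/\ell$, consider
$$\partial_\vartheta(z\Psi_z-\Psi)-\mu\Psi_{zzz}=z\,\partial_\vartheta\chi_2,\qquad\Psi_z(0)=-\chi_1-\chi_2\log\ell,\tag{3.12}$$
with $\Psi=\chi_2z\log z+O(z^{-2})$ at infinity.

For the Fourier mode $j\ne0$, $\Psi_{zz}$ solves an Airy equation with constant right side. Its decaying solutions are a Scorer function $\chi_2/z+O(z^{-4})$ plus multiples of $\operatorname{Ai}((ij/\mu)^{1/3}z)$. Since $\int_0^\infty\operatorname{Ai}=\frac13$, problem (3.12) has a smooth solution. Its wall value is
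$$\Psi(0)=\mathfrak A(\chi_1+\chi_2\log\ell)+\mathfrak B\chi_2,$$
where $\mathfrak A$ is the Fourier multiplier $3|\operatorname{Ai}'(0)|(ij/\mu)^{-1/3}$, and $\mathfrak B$ is a multiplier independent of $\ell$.

**Step 2: the datum $a$.** By (2.5) and (3.1), the force $\Delta w-\operatorname{div}\Sigma+F\mathcal E\partial_\rho$ has zero averages. Lemma 2.3(2) gives a solution of
$$\mathcal EA+\nabla q+\operatorname{div}\Sigma=\Delta w$$
with $A+F\partial_\rho$ of logarithmic type, under one condition on $\Pi(\chi_0)$.

On the first harmonics, $\mathfrak A$ shifts the phase by $\pi/6$. Hence the functionals $\Pi$ and $\Pi\mathfrak A$ on the inner wall are independent. As $\zeta'\neq0$, we can choose $\chi_0$ so that also $\Pi(\mathfrak A\chi_2)=0$. Define
$$a=-(F+\partial_{\vartheta_1}\chi_0)\,\partial_\rho\quad\text{on }\partial\Omega .$$
Its fluxes through the two walls cancel.

We shall also use the variation $\partial_3w$, which comes from a translation. It has zero mean slips by symmetry, and it does not change the left side of (3.1). On a wall of radius $r$ it has $\chi_1\sim|\zeta|r^{-1}\sin\theta$. That wall contributes a term of size $\varepsilon|\zeta|^{5/3}r^{4/3}$ to $\Pi(\mathfrak A\chi_1)$. By Proposition 3.1 the inner wall dominates, so $\Pi(\mathfrak A\chi_1)\neq0$.

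**Step 3: the averages.** For a variation $B$, the averages of $B\cdot\nabla B$ vanish. Indeed,
$$\langle X_2\cdot(B\cdot\nabla B)\rangle=\langle(B\cdot\nabla\rho)(B\cdot X_2)\rangle',\qquad\langle w\cdot(B\cdot\nabla B)\rangle=\langle(B\cdot\nabla\rho)(B\cdot w+q)\rangle',$$
and by (2.4) both products are $\vartheta_1$-derivatives.

Outside $\Omega_a$ we have $\mathcal EA+\nabla q=\Delta w$. Differentiating (2.5) along the variation shows that, there, $\mathcal N(A+B)-\mathcal N(A)$ has averages $-j_i$, in the notation of Lemma 3.2.

Since $\langle|\nabla\rho|^2\chi_2\rangle=0$, the averages of $\mathcal N(A)-g$ are $O(|\log\varrho|/\varrho)$ near the walls. The second one is smooth up to the walls. Cut the first one off very close to the walls. By Hardy's inequality, the discarded part is small in $\mathcal V'$. Cancel the rest outside $\Omega_a$ by Lemma 3.2, and choose $B$ so that $A+B$ has zero mean slips.

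By Lemma 2.3(1), replacing $\Sigma$ by $\Sigma^\delta$ changes $A$ by a smooth field that tends to zero. Restore the zero mean slips with $o(1)$ multiples of two fixed variations. Then add a multiple of $\partial_3w$ so that $\Pi(\mathfrak A\chi_1+\mathfrak B\chi_2)=0$. Call the result $A^\delta$. It solves
$$\mathcal EA^\delta+\nabla q+\operatorname{div}\Sigma^\delta=\Delta w,$$
and $A^\delta-A$ converges in $C^\infty(\overline\Omega)$ to a variation $B+c\,\partial_3w$.

**Step 4: the boundary values.** Fix a small $\varrho_0$. Near each wall, add $\ell(\Psi-\chi_2z\log z)$ to the stream function of $A^\delta$, cut off at $\varrho\approx\varrho_0$.

This changes the wall value by $\ell\Psi(0)$, and $\Pi(\Psi(0))=0$ by Steps 2 and 3. Remove the change by Lemma 2.3(2) with $G=0$. In this correction, and in the terms $O(\varrho^2\log\varrho)$ of $A^\delta$, smooth the logarithm on $\varrho\le\ell$. The remaining slip is $O(\ell\log^2\ell)$, and we remove it by (3.10). The resulting field is smooth and has trace $a$.

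Consider its residual in $\varrho\lesssim\varrho_0$. The terms (3.11) cancel by (3.12). The normal component of $\nu^{-1}\mathcal E$ applied to the layer terms is removed by a pressure, found by integration in $\varrho$. The remaining terms have one more factor $\varrho$ or one fewer normal derivative. They are bounded by
$$C(\varrho+\ell)^{-1}+C\ell^{-1}\log^2\ell\;e^{-\varrho/\ell},$$
or they are divergences of tensors bounded by $C\log^2(\varrho+\ell)$. By Hardy's inequality, this part of the residual has norm $O(\varrho_0^{1/2}\log^2\varrho_0)+o(1)$ in $\mathcal V'$.

Multiply the residual by a function of $\rho$ that cuts off this region. The product converges in $C^\infty$ to a force $G$ supported away from the walls. By (2.5) and Step 3, the averages $r_i$ of $G$ vanish outside $I_1\cup I_2$, except for the small discarded part. The last assertion of Lemma 3.2 gives $\int_{I_j}r_2\,d\rho=0$.

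On each component of $\Omega_a$, add to $\sum r_i\nabla\vartheta_i$ a normal force that cancels its vertical resultant. The sum is orthogonal to rigid motions. It is therefore close in $\mathcal V'$ to some $-\operatorname{div}\mathsf G_1$.

The rest of $G$ has zero averages. Cancel its vertical resultant by a normal force concentrated very close to a wall; this force is small in $\mathcal V'$. By Lemma 2.3(1), what remains equals $-\mathcal EB'$ modulo a gradient, with $B'$ smooth. Add $\nu B'$ and remove its slip by (3.10). This gives $A_\nu$. ∎

*Proof of Theorem 1.1.* Let $f=g+\operatorname{div}\mathsf G$ be as in (3.6). Apply Proposition 3.4 to $g$, and then Proposition 3.3 to $\mathsf G+\mathsf G_1$. We obtain admissible fields $u$ with trace $a$ such that $\mathcal N(u)$ is arbitrarily close to $f$ and $\min_t\|u(t)\|_2$ is arbitrarily large.

Let $A'$ be a nondegenerate steady axisymmetric extension of $a$, given by Lemma 2.1. The fields $A'+\lambda(u-A')$ are admissible and have trace $a$. By the analytic Fredholm theorem, they are nondegenerate for all $\lambda$ outside a discrete set. So we may assume that $u$ is nondegenerate.

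For $j\in\mathbb N$, let $\mathcal U_j$ be the set of $f\in\mathcal Y$ for which (1.1) has a nondegenerate solution with $\min_t\|u(t)\|_2>j$. We have just shown that $\mathcal U_j$ is dense in $\mathcal Y$. It is open by the implicit function theorem. By Baire's theorem, $\bigcap_j\mathcal U_j$ is residual in $\mathcal Y$. In particular, it contains forces of arbitrarily small norm. ∎

## References

1. B. J. Bayly, Three-dimensional centrifugal-type instabilities in inviscid two-dimensional flows, *Phys. Fluids* 31 (1988).
2. A. Celik, M. Kyed, Time-periodic Stokes equations with inhomogeneous Dirichlet boundary conditions in a half-space, arXiv preprint (2018).
3. D. Córdoba, L. Martínez-Zoroa, Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force, arXiv preprint (2023).
4. M. Domínguez-Vázquez, A. Enciso, D. Peralta-Salas, Piecewise smooth stationary Euler flows with compact support via overdetermined boundary problems, *Arch. Ration. Mech. Anal.* 239 (2021).
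5. C. Foias, R. Temam, Structure of the set of stationary solutions of the Navier–Stokes equations, *Comm. Pure Appl. Math.* 30 (1977).
6. S. Friedlander, M. Vishik, Instability criteria for the flow of an inviscid incompressible fluid, *Phys. Rev. Lett.* 66 (1991).
7. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
8. Y. Hattori, Y. Fukumoto, Short-wavelength stability analysis of thin vortex rings, *Phys. Fluids* 15 (2003).
9. E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, *Math. Ann.* 117 (1941).
10. H. Kanno, T. Okabe, E. Ushikoshi, Helmholtz–Weyl decomposition on a time dependent domain for time periodic Navier–Stokes flows with large flux, arXiv:2310.05068.
11. M. Korobkov, K. Pileckas, R. Russo, Solution of Leray's problem for stationary Navier–Stokes equations in plane and axially symmetric spatial domains, *Ann. of Math.* 181 (2015).
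12. Z. Lei, X. Ren, Finite-time blowup for Navier–Stokes with smooth forcing, Part II: Residual correction via oscillatory pulses, arXiv:2611.06869.
13. S. Leibovich, K. Stewartson, A sufficient condition for the instability of columnar vortices, *J. Fluid Mech.* 126 (1983).
14. J. Leray, Étude de diverses équations intégrales non linéaires et de quelques problèmes que pose l'hydrodynamique, *J. Math. Pures Appl.* 12 (1933).
15. A. Lifschitz, E. Hameiri, Local stability conditions in fluid dynamics, *Phys. Fluids A* 3 (1991).
16. T. Okabe, Periodic solutions of the Navier–Stokes equations with the inhomogeneous time-dependent boundary data under the general flux condition, *J. Evol. Equ.* 11 (2011).
17. OpenAI, Finite time blowup for Navier–Stokes, preprint (2026).
18. A. Takeshita, A remark on Leray's inequality, *Pacific J. Math.* 157 (1993).
19. V. I. Yudovich, Periodic motions of a viscous incompressible fluid, *Soviet Math. Dokl.* 1 (1960).
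20. V. I. Yudovich, Eleven great problems of mathematical hydrodynamics, *Mosc. Math. J.* 3 (2003), 711–737.
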